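\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OCK}{{\omega_1^\textit{CK}}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathrel{R}}
\newcommand{\E}{\mathrel{E}}

\begin{document}

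\title[The closure ordinals of pca's]{The closure ordinals of partial combinatory algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shafer and Terwijn assigned a closure ordinal to each partial combinatory algebra (pca) and showed that it is $\OCK$ for Kleene's first model and $\omega_1$ for Kleene's second model. We determine all closure ordinals. They are exactly $0$ and the limit ordinals, and each is attained by a $\lambda$-model of the least possible cardinality. We also determine the closure ordinals of computable pca's, of Borel pca's, and of the sub-pca's of Kleene's two models. Finally, we strengthen the completeness theorems of Shafer and Terwijn by showing that the extensionality relations of Kleene's first model are universal equivalence relations precisely at the limit levels.
\end{abstract}

\maketitle

\section{Introduction}

A partial combinatory algebra (pca) is an abstract model of computation in which programs and data are objects of the same kind, see Feferman~\cite{Feferman} and Beeson~\cite{Beeson}. Two different programs may always have equal outputs, or outputs that in turn always have equal outputs, and so on. Shafer and Terwijn~\cite{ST} continued this sequence of notions into the transfinite. They obtained increasing equivalence relations $\sim_\alpha$, which on each pca $\A$ become constant at an ordinal $\ord(\A)$, the \emph{closure ordinal} of $\A$. For Kleene's models $\K_1$ and $\K_2$ they proved that $\ord(\K_1)=\OCK$ and $\ord(\K_2)=\omega_1$.

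They also showed that a closure ordinal is either $0$ or a limit. The nonzero values found in~\cite{ST} are $\omega_1$ and the ordinals $\omega_1^X$, all of which are admissible. Later papers by Golov and Terwijn~\cite{GT} and by Lutz, Shafer, and Terwijn~\cite{LST} develop the results of~\cite{ST} on embeddings, but we know of no work that settles which ordinals occur. Our main theorem does so, both in general and for four natural classes.

\begin{theorem}\label{thm:main}
The closure ordinals of
\begin{enumerate}[(i)]
\item the pca's of a given infinite cardinality $\kappa$ are exactly $0$ and the limit ordinals $<\kappa^+$, and all of these are attained by $\lambda$-models of cardinality $\kappa$;
\item the computable pca's are exactly the limit ordinals $\leq\OCK$;
\item the Borel pca's are exactly $0$ and the limit ordinals $\leq\omega_1$;
\item the sub-pca's of $\K_1$ are exactly the limit ordinals $<\omega_1$;
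\item the sub-pca's of $\K_2$ are exactly $0$ and the limit ordinals $<(2^{\aleph_0})^+$.
\end{enumerate}
\end{theorem}

The two values calculated in~\cite{ST} are the top points of (ii) and (iii), and we take them from there. Items (iv) and (v) show that passing to a sub-pca can raise the closure ordinal as far as cardinality permits.

It is easy to make a closure ordinal large by adjoining elements that count down through a given ordinal. The difficulty is that the combinators might use these elements to program longer countdowns. We prevent this by making the progress of a countdown invisible to programs, and by including inputs that behave like fresh variables.

The other main result of~\cite{ST} is that for $0<\alpha\leq\OCK$ the relation $\sim_\alpha$ on $\K_1$ is many-one complete for the class
\[
\Gamma_\alpha=\begin{cases}
\Pi^0_{1+F(\alpha)}&\text{if $\alpha$ is a successor,}\\
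\Sigma^0_{1+F(\alpha)}&\text{if $\alpha<\OCK$ is a limit,}\\
\Pi^1_1&\text{if $\alpha=\OCK$.}
\end{cases}
\]
Here $F(0)=0$, $F(\gamma)=\sup_{\beta<\gamma}(F(\beta)+1)$ for limit $\gamma$, and $F(\gamma+n)=F(\gamma)+1$ when $\gamma$ is $0$ or a limit and $0<n<\omega$. This result treats $\sim_\alpha$ as a set of pairs. A stronger property of an equivalence relation $E'\in\Gamma$ is to be \emph{universal} for $\Gamma$, which means that for every equivalence relation $E\in\Gamma$ on $\omega$ there is a computable $f$ with $i\E j\Leftrightarrow f(i)\mathrel{E'}f(j)$.

\begin{theorem}\label{thm:universal}
Let $0<\alpha\leq\OCK$. The relation $\sim_\alpha$ on $\K_1$ is universal for $\Gamma_\alpha$ if and only if $\alpha$ is a limit ordinal.
\end{theorem}

The closest earlier work here is by Ianovski, Miller, Ng, and Nies~\cite{IMNN}. They proved that almost equality of c.e.\ sets, a close relative of $\sim_\omega$, is universal for $\Sigma^0_3$. The negative half of Theorem~\ref{thm:universal} follows directly from another of their results.

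Section~\ref{sec:prelim} recalls the definitions. In Section~\ref{sec:lambda} we construct the $\lambda$-models for Theorem~\ref{thm:main}(i). Total pca's are never computable, so Sections~\ref{sec:nf} and~\ref{sec:clock} give a second construction, which is partial and effective. In Section~\ref{sec:sub} we deduce the rest of Theorem~\ref{thm:main}, and in Section~\ref{sec:K1} we prove Theorem~\ref{thm:universal}.

Limit ordinals are nonzero, and pca's have at least two elements. We follow Barendregt~\cite{Barendregt} for the lambda calculus and Ash and Knight~\cite{AK} for the hyperarithmetical hierarchy.

\section{Preliminaries on higher extensionality}\label{sec:prelim}

A \emph{pca} is a set $\A$ with a partial binary operation, written by juxtaposition and associated to the left, and with elements $K$ and $S$ such that $Kab=a$, $Sab\da$, and $Sabc\simeq ac(bc)$ for all $a,b,c$. Here $\simeq$ is Kleene equality. The model $\K_1$ is $\omega$ with $n\cdot m\simeq\Phi_n(m)$. For $\K_2$ we use the coding from~\cite{ST,GT,LST}: its domain is $\omega^\omega$, and $f\cdot g=\Phi_{f(0)}^{f\oplus g}$ when this function is total.

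An \emph{embedding} is an injection $h$ with $h(a)h(b)\simeq h(ab)$, and a \emph{sub-pca} is a pca whose inclusion map is an embedding. As in~\cite{ST}, the combinators need not be preserved. A pca is \emph{computable} if it has a copy on $\omega$ with partial computable application. It is \emph{Borel} if its domain is a standard Borel space and the graph of application is Borel.

For closed terms $s$ and $t$ over $\A$, defined or not, $s\sim_0t$ means $s\simeq t$, and $s\sim_{\alpha+1}t$ means that $sa\sim_\alpha ta$ for all $a\in\A$. At limits we take unions. The union of all the $\sim_\alpha$ is denoted by $\approx$, and $\ord(\A)$ is the least $\alpha$ with ${\sim_\alpha}={\approx}$. For $\sigma=(a_1,\dots,a_k)$ we write $s\sigma$ for $sa_1\cdots a_k$. We use the following facts from \cite[Section~3]{ST} freely.
\begin{itemize}
\item The $\sim_\alpha$ are equivalence relations that increase with $\alpha$.
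\item $s\sim_{\alpha+k}t$ if and only if $s\sigma\sim_\alpha t\sigma$ for all $\sigma\in\A^k$.
\item $s\sim_\alpha t$ if and only if $Ks\sim_{\alpha+1}Kt$.
\item Every closed term is $\sim_1$-equivalent to an element of $\A$.
\item $\ord(\A)$ is $0$ or a limit ordinal, and $\ord(\A)<|\A|^+$.
\end{itemize}

As in \cite[Lemma~5.6]{ST}, consider the tree
\[
D(s,t)=\{\sigma\in\A^{<\omega}:s\sigma\not\simeq t\sigma\}.
\]
The \emph{height} of a well-founded tree is $0$ if it is empty, and is otherwise the successor of the rank of its root.

\begin{lemma}\label{lem:tree}
$s\sim_\alpha t$ if and only if $D(s,t)$ is well-founded of height at most $\alpha$.
\end{lemma}
\begin{proof}
Use induction on $\alpha$. The case $\alpha=0$ is clear. The tree $D(s,t)$ has height at most $\alpha+1$ exactly when all the trees $D(sa,ta)$ have height at most $\alpha$. The limit case holds because a height is never a limit ordinal.
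\end{proof}

In particular, if $s\approx t$, then for every infinite sequence $a_1,a_2,\dots$ we have $sa_1\cdots a_k\simeq ta_1\cdots a_k$ for all sufficiently large $k$.

\section{Ordinal analysis of $\lambda$-models}\label{sec:lambda}

Fix an infinite cardinal $\kappa$ and a limit ordinal $\delta<\kappa^+$. Let $\CC$ be the open term model of the $\lambda\beta\eta$-calculus on $\kappa$ variables. It is an extensional $\lambda$-model of cardinality $\kappa$, so $\ord(\CC)=0$. Let $e\in\CC$ be a fixed point of $K$, so that $ec=e$ for all $c\in\CC$, and fix a surjection $\ell\colon\CC\to\delta$.

Let $\Lambda$ be the set of closed $\lambda$-terms with two sorts of constants: \emph{atoms} $v_{c,n}$ for $c\in\CC$ and $n\in\omega$, and \emph{states} $q_\beta$ for $\beta<\delta$. The \emph{shadow} $\sh(M)$ of $M\in\Lambda$ is its value in $\CC$ when $v_{c,n}$ is interpreted by $c$ and every state by $e$. We reduce terms only at the head, by the rules
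\begin{align*}
(\lambda x.B)NN_1\cdots N_r&\to B[N/x]N_1\cdots N_r,\\
q_\beta NN_1\cdots N_r&\to q_\gamma N_1\cdots N_r,
\end{align*}
where $\gamma=\ell(\sh(N))$ if this is less than $\beta$, and $\gamma=0$ otherwise.

Reduction is deterministic and preserves shadows. The irreducible terms are the abstractions, the states, and the \emph{neutral} terms $vN_1\cdots N_r$, where $v$ is an atom and $r\geq0$. A term \emph{converges to} $U$ if it reduces to the irreducible term $U$, and it \emph{diverges} if there is no such $U$. If $M\to M'$, then $MN\to M'N$. If moreover $v$ is an atom and $\sh(P)=\sh(v)$, then $M[P/v]\to M'[P/v]$, since this substitution does not change shadows.

\begin{definition}
Let $R$ be a relation on $\Lambda$. Two irreducible terms \emph{$R$-match} if they are
\begin{itemize}
\item the same state, or
\item $vN_1\cdots N_r$ and $vN'_1\cdots N'_r$, where $N_i\R N'_i$ for all $i$, or
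\item $\lambda x.B$ and $\lambda x.B'$, where $B[v/x]\R B'[v/x]$ for all but finitely many atoms $v$.
\end{itemize}
We call $R$ a \emph{bisimulation} if any two $R$-related terms have the same shadow, and either both diverge or they converge to $R$-matching terms. Let $\equiv$ be the largest bisimulation.
\end{definition}

The identity is a bisimulation, and so are converses and compositions of bisimulations. Hence $\equiv$ is an equivalence relation. By maximality, two terms with the same shadow are equivalent if and only if both diverge or they converge to $\equiv$-matching terms. In particular $M\to M'$ implies $M\equiv M'$. The relation $\equiv$ is a variant of Sangiorgi's open bisimilarity~\cite{Sangiorgi}, and the next proof adapts Lassen's method~\cite{Lassen}.

\begin{lemma}\label{lem:subst}
If $M\equiv M'$, $P\equiv P'$, and $v$ is an atom with $\sh(v)=\sh(P)$, then $M[P/v]\equiv M'[P'/v]$.
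\end{lemma}
\begin{proof}
Let $R$ be the least relation that contains $\equiv$ and is closed under the rule in the statement. It is symmetric and only relates terms with equal shadows. It also has the following properties.
\begin{enumerate}[(a)]
\item If $M\R M'$ and $N\R N'$, then $MN\R M'N'$.
\item If $\lambda x.B$ and $\lambda x.B'$ $R$-match and $N\R N'$, then $B[N/x]\R B'[N'/x]$.
\end{enumerate}
For (a), substitute into $vw\R vw$, and for (b), substitute into $B[v/x]\R B'[v/x]$, using fresh atoms with the required shadows.

It suffices to show that $R$ is a bisimulation. So suppose that $M\R M'$ and that $M$ converges to $U$ in $n$ steps. We show that $M'$ converges to a term that $R$-matches $U$, by induction on $n$ with a subsidiary induction on the derivation of $M\R M'$. This is clear if $M\equiv M'$.

Otherwise $M=L[P/v]$ and $M'=L'[P'/v]$, where $L\R L'$ and $P\R P'$ have shorter derivations. Each reduction step of $L$ gives one of $M$, so $L$ converges to some $U_0$ in at most $n$ steps. By the induction hypothesis, $L'$ converges to an $R$-matching $U_0'$. Thus $M$ and $M'$ reduce to $U_0[P/v]$ and $U'_0[P'/v]$. Unless $U_0$ is neutral with head $v$, these two terms are irreducible and $R$-match. (For abstractions, use that $B[P/v][w/x]=B[w/x][P/v]$ for atoms $w\neq v$.)

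In the remaining case they have the forms $PN_1\cdots N_r$ and $P'N'_1\cdots N'_r$, with $N_i\R N'_i$. Then $P$ converges to some $U_1$ in at most $n$ steps, so by the induction hypothesis $P'$ converges to an $R$-matching $U_1'$. Consider $U_1N_1\cdots N_r$ and $U'_1N'_1\cdots N'_r$. If $r=0$ or $U_1$ is neutral, they are irreducible and $R$-match. Otherwise each takes one more step. The results are $R$-related, by (a) and (b) if $U_1$ is an abstraction, and by (a) and $\sh(N_1)=\sh(N_1')$ if $U_1$ is a state. The first result converges to $U$ in fewer than $n$ steps, so the induction hypothesis finishes the proof.
\end{proof}

Thus $R$ equals $\equiv$, and (a) and (b) hold for $\equiv$. Let $\M=\Lambda/{\equiv}$.

\begin{lemma}\label{lem:model}
$\M$ is a $\lambda$-model of cardinality $\kappa$.
\end{lemma}
\begin{proof}
Interpret a $\lambda$-term in $\M$ by substituting representatives for its free variables. Application and this interpretation are well defined by (a) and (b), and $(\lambda x.B)N\equiv B[N/x]$. It remains to check weak extensionality, cf.\ \cite[Section~5.3]{Barendregt}. Suppose that $B[N/x]\equiv B'[N/x]$ for all $N\in\Lambda$. Then $\lambda x.B$ and $\lambda x.B'$ $\equiv$-match. They have the same shadow because $\CC$ is extensional and every element of $\CC$ is a shadow. So they are equivalent. Finally, $|\Lambda|=\kappa$ and distinct atoms are inequivalent.
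\end{proof}

\begin{theorem}\label{thm:lambda}
$\ord(\M)=\delta$.
\end{theorem}
\begin{proof}
The possible results of applying $q_{1+\beta}$ to an argument are $q_0$ and the $q_{1+\gamma}$ with $\gamma<\beta$, while $q_0N\equiv q_0$. By induction, $D(q_{1+\beta},q_0)$ has height $\beta+1$ for every $\beta<\delta$. Hence $\ord(\M)\geq\delta$.

For the upper bound, say that the \emph{kind} of a term is divergent, abstraction, neutral, or state, according to the outcome of its reduction. Equivalent terms have the same kind. If the kind of $M$ is not abstraction, then every $MN$ has the same kind as $M$. Furthermore, for atoms $v_1,\dots,v_k$, the kind of $Mv_1\cdots v_k$ depends only on $M$ and $k$. Indeed, changing the $v_i$ alters the reduction sequence only by replacing atoms with atoms and states with states.

Let $M\approx M'$. The map $\sh\colon\M\to\CC$ is a surjective homomorphism and $\CC$ is extensional, so different shadows would give an infinite path through $D(M,M')$. Thus $\sh(M)=\sh(M')$. By Lemma~\ref{lem:tree}, the kinds of $Mv_1\cdots v_k$ and $M'v_1\cdots v_k$ agree for large $k$.

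First suppose that both kinds are abstraction for all $k$. If $M\not\equiv M'$, then the abstractions to which they converge do not match, so $Mv\not\equiv M'v$ for some atom $v$. Repeating this gives an infinite path through $D(M,M')$. Therefore $M\equiv M'$.

Otherwise, fix $k$ for which the two kinds agree and are not abstraction. Let $N_1,\dots,N_k\in\Lambda$ be arbitrary. Choose distinct atoms $v_i$ with $\sh(v_i)=\sh(N_i)$ that do not occur in $M$, $M'$, or $\vec N$.

If the kind is divergent, then $M\vec v\equiv M'\vec v$. The same holds if the kind is neutral: we have $M\vec v\vec w\equiv M'\vec v\vec w$ for some $\vec w$, and matching neutral terms still match when the arguments $\vec w$ are deleted. In both cases Lemma~\ref{lem:subst} gives $M\vec N\equiv M'\vec N$. Hence $M\sim_kM'$.

If the kind is state, let $\beta<\delta$ be such that all states in $M$ and $M'$ have index at most $1+\beta$. Reduction does not raise indices, so $M\vec v$ converges to some $q_\gamma$ with $\gamma\leq1+\beta$. By substitution, so does $M\vec N$. Thus $M\vec N\sim_{\beta+1}q_0$, and likewise $M'\vec N\sim_{\beta+1}q_0$. Hence $M\sim_{\beta+1+k}M'$. In every case $M\sim_\delta M'$.
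\end{proof}

\section{Algebras of normal forms}\label{sec:nf}

The remaining examples are variants of the usual pca of normal forms of combinatory logic, cf.\ \cite[Chapter~VI]{Beeson}. Given a set $V$ of \emph{atoms} and a set of \emph{states}, the \emph{values} are the finite expressions generated by
\[
K,\quad K[a],\quad S,\quad S[a],\quad S[a,b],\quad v[a_1,\dots,a_n],\quad q,
\]
where $v$ is an atom, $n\geq0$, and $q$ is a state. We identify $v[\,]$ with $v$, and we count the $v[a_1,\dots,a_m]$ with $m\leq n$ as subexpressions of $v[a_1,\dots,a_n]$. The latter value has \emph{head} $v$, and it is a \emph{call} if $n\geq1$.

Suppose we are given a set $Z$ of forbidden calls and a partial \emph{transition map} that sends a state $q$ and a value $a$ to a state $q*a$. Let $\A$ consist of the values with no subexpression in $Z$. Application is the least partial operation satisfying
\begin{gather*}
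Ka=K[a],\qquad K[a]\,b=a,\qquad Sa=S[a],\qquad S[a]\,b=S[a,b],\qquad S[a,b]\,c\simeq ac(bc),\\
qa\simeq q*a,\qquad v[a_1,\dots,a_n]\,b=v[a_1,\dots,a_n,b]\quad\text{if this call is not in $Z$.}
\end{gather*}
Clearly $\A$ is a pca. Every defined application has a unique finite computation from these clauses. A use of the last clause \emph{produces} the call on its right-hand side.

Let $\F$ be the algebra of this form with no states and no forbidden calls, whose atoms are those of $V$ together with new \emph{variables} $x_1,x_2,\dots$ and $y_1,y_2,\dots$. An assignment $\theta$ of elements of $\A$ to variables induces a partial map $u\mapsto u^\theta$ from $\F$ to $\A$. It fixes $K$ and $S$, commutes with $K[\cdot]$, $S[\cdot]$, and $S[\cdot,\cdot]$, and satisfies
\[
v[u_1,\dots,u_n]^\theta\simeq\theta(v)\,u_1^\theta\cdots u_n^\theta,
\]
where $\theta(v)=v$ for $v\in V$. If $u$ has no variables, then $u^\theta=u$ when $u\in\A$, and $u^\theta\ua$ otherwise.

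\begin{lemma}\label{lem:eval}
Let $u_0,\dots,u_k\in\F$ be such that every $u_i^\theta$ is defined. Then $u_0^\theta\cdots u_k^\theta$ is defined in $\A$ if and only if $u_0\cdots u_k$ is defined in $\F$ and $z^\theta\da$ for every call $z$ produced in its computation. In this case $u_0^\theta\cdots u_k^\theta=(u_0\cdots u_k)^\theta$.
\end{lemma}
\begin{proof}
It suffices to treat $k=1$. We prove each implication together with the equation, using induction on the computation in $\A$ for the forward one and on the computation in $\F$ for the backward one.

If $u_0$ has an atom or variable as its head, then the only call produced is $z=u_0u_1$, and $z^\theta\simeq u_0^\theta u_1^\theta$ by definition. If $u_0$ is $K$, $K[a]$, $S$, or $S[a]$, then both applications are defined, no call is produced, and the equation is immediate. If $u_0=S[a,b]$, then $u_0^\theta=S[a^\theta,b^\theta]$. The two computations then consist of three corresponding subcomputations, those of $au_1$, $bu_1$, and $(au_1)(bu_1)$, and we apply the induction hypothesis to them in this order.
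\end{proof}

A program may make a call and then discard the result. So two programs that agree on variables can still differ on an input that makes such a call diverge. To obtain the closure ordinal $\omega$, we supply inputs on which a single prescribed call diverges.

\begin{theorem}\label{thm:omega}
There is a computable pca with closure ordinal $\omega$.
\end{theorem}
\begin{proof}
Take no states, and take atoms $b_{j,i}$ for $j\geq0$ and $i\geq1$. We say that $b_{j,i}$ is in \emph{row} $j$. A \emph{pattern} is a call of $\F$ that contains some $x_i$ and no $y_i$. Computably list the patterns as $\pi_0,\pi_1,\dots$, so that each occurs infinitely often and $\pi_j$ contains no atom of row $j$ or higher. Let $Z=\{z_j:j\in\omega\}$, where $z_j$ results from $\pi_j$ by renaming each $x_i$ to $b_{j,i}$. The highest row occurring in $z_j$ is $j$. Hence $Z$ is decidable, and the resulting pca $\A$ is computable. The elements $SKK$ and $SKS$ are distinct and $\sim_1$-equivalent, so $\ord(\A)\geq\omega$.

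Say that $s\in\A$ \emph{survives} if, for every $n$, the term $sx_1\cdots x_n$ is defined in $\F$ and all variable-free calls produced in its computation lie in $\A$. If $s$ does not survive, then Lemma~\ref{lem:eval} gives an $n$ such that $s\sigma\ua$ for all $\sigma\in\A^n$. If $s$ survives, let $C_n(s)$ be the finite set of patterns produced in computing $sx_1\cdots x_n$, and let $C(s)=\bigcup_nC_n(s)$. For $j$ above all rows in $s$, we then have
\begin{equation}\label{eq:row}
sb_{j,1}\cdots b_{j,n}\da\iff\pi_j\notin C_n(s),
\end{equation}
and when this term is defined its value is the renaming of $sx_1\cdots x_n$. This is because the renamed computation is valid in $\A$ unless it produces a member of $Z$, and the only candidate is $z_j$.

Now let $s\approx t$ be elements of $\A$. We show that $s\sim_nt$ for some finite $n$. This is clear if neither survives, so suppose that one does. Choose $j$ above all rows in $s$ and $t$ such that $\pi_j$ contains an atom of $V$ that occurs in neither. This pattern is never produced. By Lemma~\ref{lem:tree}, $s$ and $t$ eventually agree along $b_{j,1},b_{j,2},\dots$. So \eqref{eq:row} shows that both survive and that $sx_1\cdots x_k=tx_1\cdots x_k$ for some $k$.

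Next, $C(s)=C(t)$. Otherwise choose a large $j$ with $\pi_j$ in exactly one of these sets. Then \eqref{eq:row} shows that $b_{j,1},b_{j,2},\dots$ is a path through $D(s,t)$, a contradiction.

Choose $n\geq k$ with $C_k(s)\subseteq C_n(t)$ and $C_k(t)\subseteq C_n(s)$. The two computations coincide after the first $k$ arguments, so $C_n(s)=C_n(t)$. Lemma~\ref{lem:eval} now gives $s\sigma\simeq t\sigma$ for all $\sigma\in\A^n$.
\end{proof}

\section{Ordinal analysis of clock algebras}\label{sec:clock}

Let $W$ be a set with a binary relation $\prec$ and an element $0$, such that $0$ has no predecessors and $0\prec w$ for all $w\neq0$.

\begin{definition}
The \emph{clock algebra} $\PP(W)$ is the algebra of Section~\ref{sec:nf} with $Z=\emptyset$ and the following data. The atoms are the \emph{names} $v_{w,n}$ for $w\in W$ and $n\in\omega$, and a countably infinite set of \emph{plain} atoms. The states are $d$ and $c^i_{w,n}$ for $i\in\{0,1\}$, $w\in W$, and $n\in\omega$. The transitions are $d*a=d$, \ $c^i_{w,n+1}*a=c^i_{w,n}$, and
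\[
c^i_{w,0}*a\simeq\begin{cases}
d&\text{if $w=0$ or $a$ is not a name,}\\
c^i_{w',m}&\text{if $a=v_{w',m}$ and $w'\prec w$,}\\
\ua&\text{otherwise.}
\end{cases}
\]
\end{definition}

For the rest of this section, assume that $\prec$ is well-founded and that the range of its rank function $\rk$ is an ordinal $\tau\geq2$. Write $\PP=\PP(W)$. The \emph{level} of $c^i_{w,n}$ is $\rk(w)$, and the level of $d$ is $0$. Transitions never raise the level, and they are always defined on states of level $0$.

Write $a=_\mu b$ if $b$ results from $a$ by replacing some occurrences of states of level $<\mu$ with states of level $<\mu$. Thus $=_0$ is equality.

\begin{lemma}\label{lem:compat}
Let $a=_\mu a'$ and $b=_\mu b'$. If $ab$ and $a'b'$ are defined, then $ab=_\mu a'b'$. If $\mu=1$, then $ab\da$ if and only if $a'b'\da$.
\end{lemma}
\begin{proof}
Use induction on the computation of $ab$. The values $a$ and $a'$ fall under the same clause, and only the clause for states needs comment. If $b$ or $b'$ is a name, then $b=b'$. So $a=a'$ implies $a*b\simeq a'*b'$. If $a\neq a'$, then both have level $<\mu$, and so do the results. When $\mu=1$, both results are defined.
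\end{proof}

It follows by induction on $u\in\F$ that
\begin{equation}\label{eq:compat}
\text{if $\theta(v)=_\mu\theta'(v)$ for all variables $v$ in $u$, then $u^\theta=_\mu u^{\theta'}$ whenever both are defined.}
\end{equation}

For $s\in\PP$, let $s^\circ\in\F$ result from replacing the occurrences of states in $s$, from left to right, by $y_1,y_2,\dots$. For $\sigma\in\PP^k$, let $\theta_{s,\sigma}$ send each of these $y_j$ to the state it replaced, and $x_1,\dots,x_k$ to the entries of $\sigma$. With this assignment, Lemma~\ref{lem:eval} describes $s\sigma$ in terms of $s^\circ x_1\cdots x_k$.

\begin{lemma}\label{lem:plain}
Let $s\in\PP$, and let $\vec p$ be a sequence of $k$ plain atoms. If $s\sigma\da$ for some $\sigma\in\PP^k$, then $s\vec p\,\da$. Consequently, if $t$ is an undefined term and $s\approx t$, then $s\sim_\omega t$.
\end{lemma}
\begin{proof}
Let $\theta=\theta_{s,\sigma}$ and $\eta=\theta_{s,\vec p}$. By Lemma~\ref{lem:eval}, it suffices to show that $z^\theta\da$ implies $z^\eta\da$, which we do by induction on $z\in\F$. Since no call is forbidden, the only nontrivial case is $z=y_j[z_1,\dots,z_n]$. Here $z^\theta$ and $z^\eta$ are obtained by running the same state on the arguments $z_i^\theta$ and $z_i^\eta$, respectively.

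Suppose the two runs are in the same state before the $i$th argument. If $z_i^\eta$ is a name, then $z_i$ is that name, and so is $z_i^\theta$, so the runs take the same step. If it is not a name, then either the step does not depend on the argument or the $\eta$-run moves to $d$. Thus the $\eta$-run follows the $\theta$-run until it enters $d$, and so it is defined.

For the last statement, Lemma~\ref{lem:tree} gives $s\vec p\,\ua$ for some $k$ and some $k$ plain atoms $\vec p$. Then $s\sim_kt$.
\end{proof}

The next lemma is the main step. It says that differences at the highest level disappear after a number of arguments that does not depend on the arguments.

\begin{lemma}\label{lem:descent}
Let $s\approx t$ be elements of $\PP$. Suppose that
\begin{enumerate}[(I)]
\item all states in $s$ and $t$ have level at most $\mu$, or
\item $s=_{\mu+1}t$.
\end{enumerate}
Then there is a $k$ such that $s\sigma=_\mu t\sigma$ for all $\sigma\in\PP^k$ for which both sides are defined.
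\end{lemma}
\begin{proof}
Take distinct plain atoms $p_1,p_2,\dots$ not occurring in $s$ or $t$. By Lemma~\ref{lem:tree}, there is a $k$ such that $s\vec p\simeq t\vec p$ for $\vec p=(p_1,\dots,p_k)$. Suppose that $\sigma\in\PP^k$ and that $s\sigma$ and $t\sigma$ are defined. By Lemma~\ref{lem:plain}, $s\vec p$ and $t\vec p$ are defined as well. Put
\[
\theta=\theta_{s,\sigma},\qquad\theta'=\theta_{t,\sigma},\qquad\eta=\theta_{s,\vec p},\qquad\eta'=\theta_{t,\vec p}.
\]
By Lemma~\ref{lem:eval}, $u=s^\circ x_1\cdots x_k$ and $u'=t^\circ x_1\cdots x_k$ are defined in $\F$, and
\[
s\sigma=u^\theta,\qquad t\sigma=(u')^{\theta'},\qquad u^\eta=s\vec p=t\vec p=(u')^{\eta'}.
\]

Let $z_1,\dots,z_m$ be the maximal occurrences in $u$ of subexpressions whose head is a $y$-variable. Then $u^\eta$ is obtained from $u$ by replacing each $z_j$ with the state $z_j^\eta$ and renaming the remaining $x_i$ to $p_i$. The same description applies to $(u')^{\eta'}$, and no $p_i$ occurs in $u$ or $u'$. Therefore the corresponding subexpressions $z'_1,\dots,z'_m$ of $u'$ occupy the same positions, $u$ and $u'$ are identical elsewhere, and
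\begin{equation}\label{eq:generic}
z_j^\eta=(z_j')^{\eta'}\quad\text{for all $j$.}
\end{equation}
By \eqref{eq:compat}, applied to the common part of $u$ and $u'$ with variables in these positions, it suffices to show that $z_j^\theta=_\mu(z_j')^{\theta'}$ for each $j$. Let $q$ be the state that $\theta$ assigns to the head of $z_j$, and let $q'$ be the state that $\theta'$ assigns to the head of $z'_j$.

First suppose that $q$ and $q'$ have level at most $\mu$. When such a state is applied to $n$ arguments and the result is defined, the state and $n$ alone determine whether the result has level $\mu$, and if it does, they determine the result. So if the state in \eqref{eq:generic} has level $\mu$, then $z_j^\theta$ and $(z'_j)^{\theta'}$ both equal it. Otherwise both have level $<\mu$.

Now suppose that $q$ or $q'$ has level $>\mu$. Then (II) holds, so $s^\circ=t^\circ$, $z_j=z_j'$, and $q=q'$. By \eqref{eq:compat}, the arguments that this state receives under $\theta$ and under $\theta'$ are pairwise $=_{\mu+1}$-related. Hence whenever one is a name, the other is the same name. So $z_j^\theta=(z_j')^{\theta'}$.
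\end{proof}

\begin{theorem}\label{thm:clock}
$\ord(\PP(W))=\omega\tau$.
\end{theorem}
\begin{proof}
Induction on $\omega\,\rk(w)+n$ shows that $D(c^0_{w,n},c^1_{w,n})$ is well-founded and that its root has rank $\omega\,\rk(w)+n$. For $n=0$, this uses that the children of the root are the names $v_{w',m}$ with $w'\prec w$, and that
\[
\sup\{\omega\,\rk(w')+m+1:w'\prec w,\ m\in\omega\}=\omega\,\rk(w).
\]
Hence $\ord(\PP)\geq\omega\tau$.

We next show by induction on $\mu$ that if $s\approx t$ and $s=_\mu t$, then $s\sim_{\omega\mu}t$. The case $\mu=0$ is trivial, and the limit case holds because values are finite. Suppose that $s\approx t$ and $s=_{\mu+1}t$. Take $k$ from Lemma~\ref{lem:descent}(II), and let $\sigma\in\PP^k$. Then $s\sigma\approx t\sigma$, and we check that $s\sigma\sim_{\omega\mu}t\sigma$.
\begin{itemize}
\item If both terms are defined, this is the induction hypothesis.
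\item If neither is defined, it is trivial.
\item If exactly one is defined, then $\mu\geq1$ by Lemma~\ref{lem:compat}, and $s\sigma\sim_\omega t\sigma$ by Lemma~\ref{lem:plain}.
\end{itemize}
Thus $s\sim_{\omega\mu+k}t$, which completes the induction.

Finally, let $s\approx t$ be arbitrary elements. Choose $\mu$ with $1\leq\mu<\tau$ that bounds the levels of their states, and take $k$ from Lemma~\ref{lem:descent}(I). The same three cases give $s\sim_{\omega\mu+k}t$. Since $\omega\mu+k<\omega\tau$, we conclude that $\ord(\PP)\leq\omega\tau$.
\end{proof}

\section{Effective pca's and sub-pca's}\label{sec:sub}

For a set $I$, let $W_I=I^{<\omega}$, with the empty string as $0$. Put $w'\prec w$ if $w\neq0$ and either $w'=0$ or $w'$ properly extends $w$.

\begin{lemma}\label{lem:strings}
Let $I$ be infinite, and let $\delta$ be a limit ordinal with $\omega<\delta<|I|^+$. Then $\PP(W_I)$ has a sub-pca with closure ordinal $\delta$. If $I=\omega$ and $\delta<\OCK$, this sub-pca can be taken to be computable.
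\end{lemma}
\begin{proof}
Write $\delta=\omega\tau$, so that $\tau\geq2$. Identify the nonzero ordinals below $\tau$ with elements of $I$, and let $W\subseteq W_I$ consist of the strictly decreasing strings of such ordinals. In $W$, the rank of a nonempty string is its last entry. So the sub-pca $\PP(W)$ has closure ordinal $\delta$ by Theorem~\ref{thm:clock}. If $\tau$ is computable, we can make $W$ decidable, and then $\PP(W)$ is computable.
\end{proof}

The first part of the next lemma uses the argument of \cite[Proposition~8.2]{ST}. The second is due to Golov and Terwijn~\cite[Corollary~6.2]{GT}; we include a proof because our embeddings must also preserve undefinedness.

\begin{lemma}\label{lem:embed}
Every computable pca embeds into $\K_1$. Every countable pca embeds into $\K_2$. The pca $\PP(W_{2^\omega})$ embeds into $\K_2$.
\end{lemma}
\begin{proof}
For a computable pca on $\omega$, the recursion theorem gives an $e$ such that the injective function $h(a)=S^1_1(e,a)$ satisfies $\Phi_{h(a)}(h(b))\simeq h(ab)$. Here $S^1_1$ is the function from the S-m-n theorem.

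For an arbitrary pca on $\omega$, let $G\in\omega^\omega$ code its application table, including the undefined entries. Map $a$ to the sequence $e,a,G(0),G(1),\dots$, where the functional with index $e$ looks up the result in $G$ and copies the other entries from its oracle.

Code an element of $\PP(W_{2^\omega})$ by a number describing the expression with its members of $2^\omega$ left blank, followed by the interleaving of the finitely many reals that fill the blanks (or by zeros if there are none). Run the computation of $ab$ under the assumption that $w'$ extends $w$ whenever $c^i_{w,0}$ meets $v_{w',m}$ and $|w'|>|w|$. This run uses only the two describing numbers. If it returns a result, it yields the describing number of that result, the input reals that fill its blanks, and the finitely many equations between input reals that were assumed. The application $ab$ is defined exactly when the run returns a result and these equations hold.

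Consider the functional that performs this run, checks the equations up to position $n$, and only then outputs entry $n$ of the code of the result. Its output is total exactly when $ab\da$. Modify it to skip the first entry of each input and to copy the first entry of its first input to the front of its output. Prefixing each code with an index of the modified functional gives the embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $\ord(\A)$ is always $0$ or a limit ordinal below $|\A|^+$. Item (i) follows from Lemma~\ref{lem:model}, Theorem~\ref{thm:lambda}, and $\ord(\CC)=0$.

For (ii) and (iv), we first exclude $0$. A pca with closure ordinal $0$ is total, because every closed term is $\sim_1$-equivalent to an element. If it is computable or a sub-pca of $\K_1$, then the subalgebra generated by its combinators has a computable copy. But no total combinatory algebra is computable \cite[Proposition~5.1.15]{Barendregt}.

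A computable pca has closure ordinal at most $\OCK$, and $\ord(\K_1)=\OCK$, by \cite[Theorems~5.8 and~5.5]{ST}. The smaller limit ordinals are attained by Theorem~\ref{thm:omega} and Lemma~\ref{lem:strings}. This proves (ii). The algebra of Theorem~\ref{thm:omega} and $\PP(W_\omega)$ are computable, so they embed into $\K_1$. Together with Lemma~\ref{lem:strings}, this proves (iv).

In a Borel pca, application is a Borel function with Borel domain, so every $D(s,t)$ is Borel. A well-founded Borel relation has countable rank \cite[Theorem~31.1]{Kechris}, so Lemma~\ref{lem:tree} bounds the closure ordinal by $\omega_1$. Countable pca's are Borel, and so is $\K_2$, whose closure ordinal is $\omega_1$ \cite[Theorem~9.1]{ST}. Thus (iii) follows from (i).

For (v), the countable values are given by (i) and Lemma~\ref{lem:embed}, and the others by Lemmas~\ref{lem:strings} and~\ref{lem:embed} with $I=2^\omega$.
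\end{proof}

\section{Universality in $\K_1$}\label{sec:K1}

From now on all terms are over $\K_1$. As in~\cite{ST}, we treat the levels below $\omega^2$ separately. In both reductions the input proposes a set that separates $i$ from $j$, and the programs test whether this set respects the given equivalence relation.

\begin{lemma}\label{lem:arith}
For every $k\geq1$, the relation $\sim_{\omega k}$ is universal for $\Sigma^0_{2k+1}$.
\end{lemma}
\begin{proof}
For $k\geq0$, consider the following statement, a form of which appears in \cite[Section~6]{ST}.
\begin{itemize}
\item[$(H_k)$] For every $\Sigma^0_{2k+1}$ set $A$ we can compute from $z$ closed terms $s_z\sim_{\omega k+1}t_z$ such that $s_z\sim_{\omega k}t_z$ if and only if $z\in A$.
\end{itemize}
For $(H_0)$, let $t_z$ be a fixed index of the nowhere defined function, and let $s_z$ evaluate to this index if $z\in A$ and be undefined otherwise. Assuming $(H_k)$, we prove the lemma for $k+1$, together with $(H_{k+1})$.

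Let $E$ be an equivalence relation with $i\E j\Leftrightarrow\exists m\,\psi(i,j,m)$, where $\psi$ is $\Pi^0_{2k+2}$. For $P\subseteq\{0,\dots,n\}$, let $\varphi(n,P)$ say that $\psi(i,j,m)$ holds for some $i,j,m\leq n$ with $i\in P$ and $j\notin P$. This is $\Pi^0_{2k+2}$, so
\[
\varphi(n,P)\iff\forall y\;\la n,P,y\ra\in A
\]
for a $\Sigma^0_{2k+1}$ set $A$, where these triples are coded bijectively by $\omega$. Apply $(H_k)$ to $A$. Write $K^ns$ for $K(K(\cdots(Ks)))$ with $n$ copies of $K$, and compute indices $f_i$ such that for $z=\la n,P,y\ra$,
\[
f_iz\simeq\begin{cases}K^ns_z&\text{if $i\in P$,}\\K^nt_z&\text{if $i\notin P$.}\end{cases}
\]
We always have $f_iz\sim_{\omega k+n+1}f_jz$. In particular, $f_i\sim_{\omega(k+1)+1}f_j$ for all $i$ and $j$.

Suppose that $i\E j$. Let $n_0$ bound $i$, $j$, and witnesses for both $i\E j$ and $j\E i$. If $P$ does not separate $i$ and $j$, then $f_iz\simeq f_jz$. If it does and $n\geq n_0$, then $\varphi(n,P)$ holds, so $s_z\sim_{\omega k}t_z$. As $\omega k$ is $0$ or a limit, this gives $f_iz\sim_{\omega k}f_jz$. If $n<n_0$, then $f_iz\sim_{\omega k+n_0}f_jz$. Therefore $f_i\sim_{\omega k+n_0+1}f_j$.

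Suppose instead that $i\E j$ fails. For $n\geq i,j$, let $P=[i]_E\cap\{0,\dots,n\}$. Then $\varphi(n,P)$ fails, so some $z=\la n,P,y\ra$ is not in $A$, and $f_iz\not\sim_{\omega k+n}f_jz$. Since $n$ is arbitrarily large, $f_i\not\sim_{\omega(k+1)}f_j$.

Thus $i\mapsto f_i$ is the required reduction. To obtain $(H_{k+1})$ for a $\Sigma^0_{2k+3}$ set $B$, apply it to the equivalence relation whose only nontrivial classes are the sets $\{2z,2z+1\}$ with $z\in B$.
\end{proof}

\begin{lemma}\label{lem:hyp}
If $\alpha$ is a limit ordinal with $\omega^2\leq\alpha\leq\OCK$, then $\sim_\alpha$ is universal for $\Gamma_\alpha$.
\end{lemma}
\begin{proof}
Let $E\in\Gamma_\alpha$ be an equivalence relation. There are uniformly computable trees $T_{ij}\subseteq\omega^{<\omega}$ such that $T_{ij}$ is well-founded of height $<\alpha$ if $i\E j$, and is ill-founded otherwise. For $\alpha=\OCK$ this is the normal form of $\Pi^1_1$ sets. For $\alpha<\OCK$ we have $1+F(\alpha)=F(\alpha)$, and \cite[Lemmas~7.2, 7.3, and~7.8]{ST} provide an index $e_*$ and uniformly computable indices $p_{ij}$ with $p_{ij}\sim_\alpha e_*$ if $i\E j$, and $p_{ij}\not\approx e_*$ otherwise. These indices are hereditarily total, that is, defined on every finite sequence of arguments. So the trees $T_{ij}=D(p_{ij},e_*)$ are as required.

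Read entry $m$ of a string $\sigma\in\omega^{<\omega}$, counting from $0$, as coding a bit $\chi(m)$ and numbers $g_{ij}(m)$ for $i,j\leq m$. For $i,j<|\sigma|$, let
\[
\sigma_{ij}=\big(g_{ij}(m):\max(i,j)\leq m<|\sigma|\big).
\]
Let $U$ be the computable tree of all $\sigma$ such that $\sigma_{ij}\in T_{ij}$ whenever $i,j<|\sigma|$ and $\chi(i)\neq\chi(j)$. Define
\[
r_i(\sigma)=\begin{cases}
\la\,\ra&\text{if $\sigma\notin U$,}\\
\la\sigma,0,i\ra&\text{if $\sigma\in U$ and $|\sigma|\leq i$,}\\
\la\sigma,1,\chi(i)\ra&\text{if $\sigma\in U$ and $|\sigma|>i$.}
\end{cases}
\]
There is a computable function $N$, independent of $i$, with $N(r_i(\sigma),x)=r_i(\sigma^\smallfrown x)$. By the recursion theorem, there is an injective computable $h$ with $h(r)\cdot x=h(N(r,x))$. Let $f_i=h(r_i(\epsilon))$, where $\epsilon$ is the empty string. Then $f_i\sigma=h(r_i(\sigma))$. So for $|\sigma|\geq n:=\max(i,j)+1$,
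\[
\sigma\in D(f_i,f_j)\iff\sigma\in U\text{ and }\chi(i)\neq\chi(j).
\]

If $i\E j$, let $\beta<\alpha$ be the height of $T_{ij}$. The map $\sigma\mapsto\sigma_{ij}$ sends the nodes of $D(f_i,f_j)$ of length at least $n$ into $T_{ij}$ and preserves proper extension. Hence $f_i\sim_{\beta+n}f_j$, and so $f_i\sim_\alpha f_j$.

If $i\E j$ fails, let $\chi$ be the characteristic function of $[i]_E$. Whenever $\chi(i')\neq\chi(j')$, the tree $T_{i'j'}$ is ill-founded, and we let $g_{i'j'}$ follow a path through it. These data, with the other entries chosen arbitrarily, code a path through $D(f_i,f_j)$. Hence $f_i\not\approx f_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We have ${\sim_\alpha}\in\Gamma_\alpha$ by \cite[Theorems~5.7 and~7.11]{ST}. Since $\Gamma_{\omega k}=\Sigma^0_{2k+1}$, Lemmas~\ref{lem:arith} and~\ref{lem:hyp} cover all limit $\alpha$.

If $\alpha$ is a successor, then $F(\alpha)=\beta+1$ for a computable ordinal $\beta$, and $\Gamma_\alpha$ consists of the sets that are $\Pi^0_2$ relative to $\emptyset^{(\beta)}$. Ianovski, Miller, Ng, and Nies \cite[Section~3.2]{IMNN} show that no equivalence relation is universal for such a class.
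\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} C.~J. Ash and J.~Knight, \emph{Computable structures and the hyperarithmetical hierarchy}, North-Holland, 2000.

\bibitem{Barendregt} H.~P. Barendregt, \emph{The lambda calculus: its syntax and semantics}, revised ed., North-Holland, 1984.

\bibitem{Beeson} M.~J. Beeson, \emph{Foundations of constructive mathematics}, Springer, 1985.

\bibitem{Feferman} S.~Feferman, \emph{A language and axioms for explicit mathematics}, Algebra and Logic, Lecture Notes in Math.\ 450, Springer, 1975, 87--139.

\bibitem{GT} A.~Golov and S.~A. Terwijn, \emph{Embeddings between partial combinatory algebras}, Notre Dame J. Form. Log.\ \textbf{64} (2023), 129--158.

\bibitem{IMNN} E.~Ianovski, R.~Miller, K.~M. Ng, and A.~Nies, \emph{Complexity of equivalence relations and preorders from computability theory}, J. Symb. Log.\ \textbf{79} (2014), 859--881.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

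\bibitem{Lassen} S.~B. Lassen, \emph{Bisimulation in untyped lambda calculus: B\"ohm trees and bisimulation up to context}, Electron. Notes Theor. Comput. Sci.\ \textbf{20} (1999), 346--374.

\bibitem{LST} P.~Lutz, P.~Shafer, and S.~A. Terwijn, \emph{Nonembeddings of combinatory algebras}, arXiv:2605.14701, 2026.

\bibitem{Sangiorgi} D.~Sangiorgi, \emph{The lazy lambda calculus in a concurrency scenario}, Inform. and Comput.\ \textbf{111} (1994), 120--153.

\bibitem{ST} P.~Shafer and S.~A. Terwijn, \emph{Ordinal analysis of partial combinatory algebras}, J. Symb. Log.\ \textbf{86} (2021), 1154--1188. Numbering as in arXiv:2010.12452.

\end{thebibliography}

\end{document}
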